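\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\bar{\mathbb N}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\mb}{\bar\mu}

\title[Speed and local time at infinity of simple EFC processes]{Speed of coming down and local time at infinity of simple exchangeable fragmentation-coagulation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J90, 60J50, 60J55, 60J27}
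\keywords{Coalescence, fragmentation, coming down from infinity, local time, Hausdorff dimension, skip-free chain}

\begin{document}

\begin{abstract}
We describe how the number of blocks of a simple exchangeable fragmentation-coagulation process leaves infinity and how often it returns there, with no regularity assumption on the coagulation or splitting measure. We first show that the complementary generating function of the number of blocks at time $t$ agrees with that of an explicit skip-free chain up to a factor $e^{-ct}$, uniformly in its argument and in the initial state. From this we obtain the exact asymptotics of the mean time of descent. We also determine the inverse local time at infinity up to constants, and hence the Hausdorff and packing dimensions of the set of times with infinitely many blocks. Finally, we give a necessary and sufficient condition for an almost sure deterministic speed. For regularly varying measures the dimension solves a Beta-function equation, and the rescaled number of blocks has an explicit random limit.
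\end{abstract}

\maketitle

\section{Introduction and main results}

An exchangeable fragmentation-coagulation (EFC) process is a Markov process on the partitions of $\N=\{1,2,\dots\}$ whose blocks merge as in an exchangeable coalescent and split as in a homogeneous fragmentation. These processes were introduced by Berestycki \cite{Ber}. Their block counts also arise as ancestral processes of Wright--Fisher models with selection \cite{GS,FZwf}.

For a pure $\Lambda$-coalescent started from infinitely many blocks, two basic questions have complete answers. Schweinsberg \cite{Sch} decided when the number of blocks becomes finite. Berestycki, Berestycki and Limic \cite{BBL} found the deterministic speed at which it does so; see \cite{LT} for the fluctuations. With fragmentation the number of blocks can return to infinity, and a third question appears: what does the set of return times look like? Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS} treated all three questions for one process, in which pairs merge at rate $c_{\rm k}$ and each block is shattered at rate $\lambda$. It comes down from infinity when $2\lambda/c_{\rm k}<1$, and the return times then form a set of dimension $2\lambda/c_{\rm k}$.

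Foucart \cite{F} extended the phase transition of \cite{KPRS} to the class of \emph{simple} EFC processes. Foucart and Zhou \cite{FZex,FZwf} studied explosion in this class, and found regularly varying examples which leave infinity and return to it at once. Ji and Zhou \cite{JZ} examined a critical regime with slow coalescence, and Foucart and Rebotier \cite{FR} a continuous-state analogue. These works concern the type of the boundary $\infty$. Its local time was identified in \cite{Flog} for logistic continuous-state branching processes, by a duality with a diffusion which is specific to quadratic competition. To our knowledge, neither the speed nor the set of return times has been described when multiple mergers and fragmentation are both present. We answer both questions here for all simple EFC processes.

A simple EFC process $\Pi$ has no simultaneous mergers, and splits each block at finite rate into infinite sub-blocks. We start it from a partition whose blocks are infinite. Its number of blocks $N_t=\#\Pi(t)$ takes values in $\Nb=\N\cup\{\infty\}$, and we write $\PP_n$ for its law when $N_0=n\in\Nb$. There are a finite measure $\Lambda\neq0$ on $[0,1)$ and a finite measure $\mu$ on $\Nb$ such that, from $n\in\N$, the process $N$ jumps
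\begin{itemize}
\item[(i)] to $n+k$ at rate $n\mu(k)$, for $k\in\Nb$;
\item[(ii)] to $n-k+1$ at rate $\binom nk\lambda_{n,k}$, for $2\le k\le n$, where $\lambda_{n,k}=\int x^{k-2}(1-x)^{n-k}\Lambda(\dd x)$.
\end{itemize}
Set
\[
\Phi(n)=\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k},\qquad \varphi(n)=\frac{\Phi(n)}n,\qquad \mb(k)=\mu(\{k,k+1,\dots,\infty\}).
\]
Throughout the paper we assume Schweinsberg's condition, without which $N$ stays infinite:
\begin{equation}\label{sch}
f(n):=\sum_{j>n}\frac1{\Phi(j)}<\infty .
\end{equation}
Let $\theta_\star$ and $\theta^\star$ be the lower and upper limits of $\sum_{k\ge1}n\mb(k)/\Phi(n+k)$ as $n\to\infty$, and write $\theta$ for their common value when they agree. By \cite[Theorem 1.1]{F}, $N$ comes down from infinity if $\theta^\star<1$ and stays infinite if $\theta_\star>1$.

The chain $N$ has unbounded jumps in both directions, so its passage times obey no recursion. Our first result removes this difficulty. Let $Z$ be the chain with the upward jumps (i), which jumps from $n$ to $n-1$ at rate $\Phi(n)$ and has no other downward jump. Let $Q_t$ be its transition kernel on $\Nb$, continued past explosion by truncating $\mu$ (see Section \ref{skip}). For $x\in[0,1)$, put $\sigma_x(n)=1-x^n$ and $\sigma_x(\infty)=1$.

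\begin{theorem}\label{comp}
Let $c=\Lambda((0,1))$. For all $t\ge0$, $n\in\Nb$ and $x\in[0,1)$,
\[
e^{-ct}\,Q_t\sigma_x(n)\ \le\ \E_n[\sigma_x(N_t)]\ \le\ Q_t\sigma_x(n).
\]
\end{theorem}

In particular, $N_t$ and $Z_t$ have the same limit laws as $t\to0$ under any scaling. Since the error is multiplicative, the bounds stay informative as $x\uparrow1$, where they control the rare visits of $N$ to very high levels. The local time is built from these visits. The theorem is close in spirit to the small-time coupling of $\Lambda$-coalescents with branching processes in \cite{BBL2}, although the approximating process and the proof are different.

The chain $Z$ can be solved. Define a kernel $K$ on $\{2,3,\dots\}$ and an operator $G$ on nonnegative functions by
\begin{equation}\label{KG}
K(j,j+k)=\frac{j\mb(k)}{\Phi(j+k)}\quad(k\ge1),\qquad G\sigma(n)=\sum_{j>n}\frac1{\Phi(j)}\sum_{i\ge0}K^i\sigma(j)\quad(n\ge1).
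\end{equation}
The row sums of $K$ are the sums which define $\theta_\star$ and $\theta^\star$. Our results are expressed through two sequences that depend only on $\Phi$ and $\mb$:
\begin{equation}\label{tauS}
\tau(n)=G1(n),\qquad S(n)=\lim_{m\to\infty}\frac{G\one_{\{m\}}(n)}{G\one_{\{m\}}(1)} .
\end{equation}
The ratio in \eqref{tauS} involves finite sums only, and it increases with $m$. Let $T_n=\inf\{t\ge0:N_t\le n\}$.

\begin{theorem}\label{mean}
If $N$ comes down from infinity, then $\tau(1)<\infty$ and
\[
\E_\infty[T_n]\underset{n\to\infty}\sim\tau(n).
\]
Moreover, the laws of $T_n/\tau(n)$ under $\PP_\infty$ are tight in $(0,\infty)$.
\end{theorem}

The next statement shows that $\theta$ measures how much fragmentation slows the descent.

\begin{corollary}\label{slowdown}
If $\theta^\star<1$, every limit point of $\E_\infty[T_n]/f(n)$ lies in $[(1-\theta_\star)^{-1},(1-\theta^\star)^{-1}]$. In particular, $\E_\infty[T_n]\sim f(n)/(1-\theta)$ whenever $\theta$ exists and is less than $1$.
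\end{corollary}

A pure coalescent follows a deterministic curve as it comes down. We determine exactly when this survives fragmentation. Put $\ell(u)=\sum_k\mu(k)(k\wedge u)$, and extend $\varphi$ to real arguments by \eqref{bern} below.

\begin{theorem}\label{as}
There is a deterministic function $v:(0,\infty)\to(0,\infty)$ such that $N_t/v(t)\to1$ $\PP_\infty$-almost surely as $t\to0$ if and only if
\begin{equation}\label{series}
\sum_{n\ge2}\frac{n\mb(n)}{\Phi(n)}<\infty .
\end{equation}
In that case one can define $v(t)$, for small $t$, by
\begin{equation}\label{vdef}
\int_{v(t)}^\infty\frac{\dd u}{u\,(\varphi(u)-\ell(u))}=t .
\end{equation}
\end{theorem}

\begin{remark}
For $\mu=0$ this is the almost sure statement of \cite{BBL}. The series \eqref{series} appears in \cite[Corollary 1.4]{F} as a sufficient, but not necessary, condition for coming down from infinity. When $\Lambda(\{0\})>0$, it converges if and only if $\mu$ has a logarithmic moment. Speeds of descent for birth and death chains are studied in \cite{BMR}.
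\end{remark}

We turn to the set $\cZ=\{t\ge0:N_t=\infty\}$. We say that $N$ \emph{explodes} if it can reach $\infty$ from a finite state. The notation $a\asymp b$ means that $a/b$ lies between two positive constants which depend only on $\Lambda$ and $\mu$.

\begin{theorem}\label{loc}
Suppose that $N$ comes down from infinity and explodes. Then $\infty$ is regular for itself, and $\cZ$ has Lebesgue measure zero. The Laplace exponent $\kappa$ of the inverse local time at $\infty$ satisfies
\[
\kappa\Big(\frac1{\tau(n)}\Big)\asymp\frac1{S(n)},\qquad n\ge1 .
\]
Under $\PP_\infty$, almost surely, for every $t>0$ the Hausdorff and packing dimensions of $\cZ\cap[0,t]$ are
\[
\dim_{\rm H}=\liminf_{n\to\infty}\frac{\log S(n)}{\log\tau(n)},\qquad \dim_{\rm P}=\limsup_{n\to\infty}\frac{\log S(n)}{\log\tau(n)} .
\]
\end{theorem}

This estimate of $\kappa$ is the analogue, for a nonreversible process with jumps, of the classical bound on the characteristic function of a Krein string \cite{KW}. We now evaluate our formulas in two families. The first contains the cases of \cite[Proposition 1.6]{F} with $0<\theta<1$. Here $B$ is the Beta function.

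\begin{proposition}\label{rv}
Suppose that $\Phi$ is regularly varying with index $1+\beta$, where $\beta\in(0,1]$, and that $n^2\mb(n)/\Phi(n)\to\beta\theta$, where $\theta\in(0,1)$. For $p>0$ set
\[
\theta_p=\beta\theta\,B(\beta,1-\beta+\beta p),\qquad\text{so that }\theta_1=\theta .
\]
\begin{enumerate}
\item Under $\PP_\infty$, as $t\to0$, $f(N_t)/t$ converges in law to a nonconstant variable $W\in(0,1]$ with
\[
\E[W^k]=\prod_{i=1}^k(1-\theta_i),\qquad k\ge1 .
\]
Equivalently, $N_t/v_0(t)\to W^{-1/\beta}$ in law, where $v_0(t)=\min\{n:f(n)\le t\}$ is the speed of the pure coalescent.
\item If $\theta>\sin(\pi\beta)/(\pi\beta)$, then $N$ explodes, and both dimensions of $\cZ$ equal the unique $p\in(0,1)$ such that $\theta_p=1$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $\beta=1$ we have $\theta_p=\theta/p$. The dimension is then $\theta$, as in \cite{KPRS}, and $W$ has the Beta$(1-\theta,\theta)$ law. The threshold in (2) is the explosion threshold found in \cite{FZex} for pure powers. Products like those in (1) are familiar as moments of self-similar Markov processes \cite{BY}.
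\end{remark}

The second family has $\theta=1$, and belongs to the critical slow regime considered in \cite{JZ}. Put $m_i(n)=n\sum_k\mu(k)\log^i(1+k/n)$.

\begin{proposition}\label{slow}
Suppose that $\mb(n)\sim\lambda(\log n)^{r-1}/n$ with $\lambda>0$ and $r>3$, and that
\[
\varphi(n)=m_1(n)-(\delta+o(1))\frac{m_2(n)}{2\log n}\qquad\text{for some }\delta\in(1,r-2).
\]
Then $N$ comes down from infinity and explodes,
\[
\E_\infty[T_n]\sim\frac{6\,(\log n)^{3-r}}{\lambda\pi^2(r-3)(r-2-\delta)},
\]
and both dimensions of $\cZ$ equal $(\delta-1)/(r-3)$.
\end{proposition}

Section \ref{back} collects what we need on $N$ and $Z$. Theorem \ref{comp} is proved in Section \ref{pcomp}, Theorems \ref{mean} and \ref{as} in Section \ref{pspeed}, and Theorem \ref{loc} in Section \ref{ploc}. The corollary and the two propositions are proved in Section \ref{ex}.

\section{Background on simple EFC processes and skip-free chains}\label{back}

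\subsection{The number of blocks}
Let $\cL$ be the operator defined on $\N$ by the rates (i) and (ii). Let $\mu_m$ be the image of $\mu$ under $k\mapsto k\wedge m$, so that $\mb_m(k)=\mb(k)\one_{\{k\le m\}}$. The chain $N^m$ with splitting measure $\mu_m$ does not explode, and we write $\cL^m$ for its generator. We use the following known facts.

\begin{itemize}
\item[(B1)] The paths of $N$ are right-continuous in $\Nb$. Under $\PP_\infty$, either $N$ stays infinite almost surely, or $\inf\{t:N_t<\infty\}=0$ almost surely \cite[Proposition 2.11 and Lemma 2.5]{F}.

\item[(B2)] The chains $N^m$ started from $n\in\N$ can be coupled so that, at all times, they are nondecreasing in $m$ and in $n$. Their limit as $m,n\to\infty$ is $N$ under $\PP_\infty$ \cite[Lemma 3.8]{F}. By the same proof, their limit as $m\to\infty$ with $n$ fixed has law $\PP_n$. Under $\PP_\infty$ there are also processes $N^{(n)}$, with law $\PP_n$ up to their first explosion, such that $N^{(n)}_t\uparrow N_t$ for all $t$ \cite[Lemma 3.4]{F}.

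\item[(B3)] $N$ is a Feller process on $\Nb$; see \cite{FZwf} and \cite[Remark 2.14]{F}. This can also be read from (B2), which shows that the law of $N$ depends on $\Pi(0)$ only through $N_0$, and that the semigroup preserves continuity at $\infty$.

\item[(B4)] For all $m$, $t$ and $x\in[0,1]$, there is a random variable $X\in[0,1]$ such that $\E_n[x^{N^m_t}]=\E[X^n]$ for every $n\in\N$. This is the moment duality with the Wright--Fisher process with selection \cite{GS,FZwf}.
\end{itemize}

For both $N$ and $Z$ we denote by $T_n$ the first passage time in $\{1,\dots,n\}$, by $\zeta_k$ the first passage time above $k$, and by $\zeta=\lim_k\zeta_k$ the explosion time. By (B3) and quasi-left-continuity, $N_\zeta=\infty$ on $\{\zeta<\infty\}$.

\subsection{Coalescence rates}
Put $\bar\nu(u)=\int_{(u,1)}x^{-2}\Lambda(\dd x)$. The binomial formula gives
\begin{equation}\label{bern}
\varphi(n)=\frac{\Lambda(\{0\})}2(n-1)+\int_0^1\big(1-(1-u)^{n-1}\big)\bar\nu(u)\,\dd u .
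\end{equation}
Thus $z\mapsto\varphi(1+z)$ is a Bernstein function, and $1/\varphi$ is completely monotone on $(1,\infty)$. By \eqref{sch}, $\varphi$ increases to infinity. If $B_{n,x}$ is binomial with parameters $n-2$ and $1-x$, then for every function $F$,
\begin{equation}\label{binom}
\sum_{k=2}^n\binom nk\lambda_{n,k}\frac{k(k-1)}{n(n-1)}F(n-k)=\int\E[F(B_{n,x})]\,\Lambda(\dd x).
\end{equation}
In particular, if $|\Lambda|$ denotes the total mass of $\Lambda$,
\begin{equation}\label{var}
\Phi(n)\le\sum_{k=2}^n\binom nk\lambda_{n,k}(k-1)^2\le|\Lambda|n^2,\qquad\text{and so}\qquad\sum_{n\ge2}\frac n{\Phi(n)}=\infty .
\end{equation}

\subsection{The skip-free chain}\label{skip}
For a bounded function $u$ on $\Nb$ which is continuous at $\infty$, the generator of $Z$ can be written
\begin{equation}\label{genA}
\cA u(n)=\Phi(n)\big(u(n-1)-u(n)\big)-n\sum_{k\ge1}\mb(k)\big(u(n+k-1)-u(n+k)\big).
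\end{equation}
Replacing $\mu$ by $\mu_m$ defines $Z^m$, $\cA^m$, $Q^m_t$, $K_m$, $G_m$ and $\tau_m$. The chains $Z^m$ do not explode. They can be coupled so as to be nondecreasing in $m$ and in the initial state: attach the births to individuals, and let two chains step down together when they are equal. We define $Q_t(n,\cdot)$ as the weak limit on $\Nb$ of $Q^m_t(n,\cdot)$, and $Q_t(\infty,\cdot)$ as the weak limit of $Q_t(n,\cdot)$. By the Markov property, $\sup_nQ^m_t\sigma(n)$ is nonincreasing in $t$. Hence
\begin{equation}\label{montime}
t\mapsto Q_t\sigma(\infty)\ \text{ is nonincreasing for every nondecreasing }\sigma\ge0 .
\end{equation}

Series of the form \eqref{KG} are classical for storage processes and skip-free chains \cite{BRT,LLL}. We prove the few facts that we need. We set $G\sigma(\infty)=0$.

\begin{lemma}\label{basic}
Let $\sigma\ge0$ be bounded.
\begin{enumerate}
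\item If $G\sigma(1)<\infty$, then $\cA G\sigma=\sigma$ on $\{2,3,\dots\}$.
\item We have $\tau_m(1)<\infty$ and $G_m\sigma\uparrow G\sigma$. For $k\ge n$,
\[
\E_k\int_0^{T_n}\sigma(Z^m_s)\,\dd s=G_m\sigma(n)-G_m\sigma(k).
\]
\item The limit in \eqref{tauS} exists, and $S(n)$ is the probability that $Z$, started from $n$, satisfies $T_1<\zeta$.
\item If $\tau(1)<\infty$, there is a finite measure $\rho$ on $[0,1)$ such that $\tau(n)=\int x^{n-1}\rho(\dd x)$ for all $n\ge1$. The same holds for $\tau_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The increments $g(j)=G\sigma(j-1)-G\sigma(j)$ satisfy $\Phi g=\sigma+K(\Phi g)$, that is,
\begin{equation}\label{volt}
\Phi(j)g(j)=\sigma(j)+j\sum_{k\ge1}\mb(k)g(j+k).
\end{equation}
Compare this with \eqref{genA}.

(2) The $j$-th row sum of $K_m$ is at most $m\mb(1)/\varphi(j)$, which tends to $0$. Since $K_m$ only moves upwards, $\sum_iK_m^i1$ is bounded, and $\tau_m(1)<\infty$ by \eqref{sch}. The convergence to $G\sigma$ is monotone. Dynkin's formula and (1), applied to $\tau_m$, give $\E_k[T_n]<\infty$. Applied to $G_m\sigma$, they give the identity, because $Z^m_{T_n}=n$.

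(3) The function $G\one_{\{m\}}$ vanishes on $\{m,m+1,\dots,\infty\}$ and is harmonic on $\{2,\dots,m-1\}$. The ratio in \eqref{tauS} is therefore $\PP_n(T_1<\zeta_{m-1})$.

(4) Consider the class of sequences $(\int_{[0,1]}x^{j-2}\rho'(\dd x))_{j\ge2}$, with $\rho'$ a finite measure. It is stable under products, shifts and convergent sums, and it contains $1/j$ and $1/\varphi(j)$. For $\sigma=1$ we have $g=\sum_ig_i$, where
\[
g_0(j)=\frac1{j\varphi(j)},\qquad g_{i+1}(j)=\frac1{\varphi(j)}\sum_k\mb(k)g_i(j+k).
\]
So $g$ belongs to the class. Summing over $j>n$ gives the claim with $\rho(\dd x)=\rho'(\dd x)/(1-x)$.
\end{proof}

\section{Proof of Theorem \ref{comp}}\label{pcomp}

\textbf{Heuristic.} The chains $N$ and $Z$ have the same upward jumps and the same downward drift. Their generators differ by a second-order term, and by \eqref{var} this term is of order $n^2|\psi''(n)|$ on a function $\psi$. For a Bernstein function, $n^2|\psi''|$ is at most a constant times $\psi$. So on Bernstein functions the difference acts like killing at a bounded rate, and duality shows that the semigroup of $N$ never leaves this class.

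\medskip
For a function $u$ and $0\le j\le n$, write
\[
D_nu(j)=u(n-j)-u(n)-j\big(u(n-1)-u(n)\big).
\]
By the definition of $\Phi$,
\begin{equation}\label{diff}
(\cL^m-\cA^m)u(n)=\sum_{k=3}^n\binom nk\lambda_{n,k}\,D_nu(k-1).
\end{equation}

\begin{lemma}\label{second}
Let $u(n)=x^n$ with $x\in[0,1]$. Then $D_nu(j)\ge0$, and $D_nu(j)/(j(j-1))$ is nondecreasing in $j\in\{2,\dots,n\}$. Moreover, for $x<1$,
\[
0\le(\cA^m-\cL^m)\sigma_x\le c\,\sigma_x .
\]
\end{lemma}

\begin{proof}
For $x>0$ we have $D_nu(j)=x^n\sum_{i\ge2}\binom ji(1/x-1)^i$, and each ratio $\binom ji/(j(j-1))$ is nondecreasing in $j$. The case $x=0$ follows by continuity. Since $D_nu(n)\le1-x^n$, we get
\[
0\le D_nu(k-1)\le\frac{k(k-1)}{n(n-1)}\,\sigma_x(n).
\]
Insert this in \eqref{diff}, and apply \eqref{binom} with $F=1$ to the restriction of $\Lambda$ to $(0,1)$. The atom at $0$ does not contribute, because $k\ge3$.
\end{proof}

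\begin{proof}[Proof of Theorem \ref{comp}]
Fix $m$ and $x$, and put $\psi_s(k)=\E_k[\sigma_x(N^m_s)]$. By (B4), $\psi_s$ is a mixture of the functions $\sigma_y$, $y\in[0,1)$. Lemma \ref{second} thus gives
\[
0\le(\cA^m-\cL^m)\psi_s\le c\,\psi_s .
\]
The backward equation reads $\partial_s\psi_s=\cL^m\psi_s$. Hence, for $0\le s\le t$,
\[
0\le(\partial_s+\cA^m)\psi_{t-s}\le c\,\psi_{t-s}.
\]
It follows that $\psi_{t-s}(Z^m_s)$ is a local submartingale and that $e^{-cs}\psi_{t-s}(Z^m_s)$ is a local supermartingale. Both are bounded, and $Z^m$ does not explode. Comparing expectations at $s=0$ and $s=t$, we obtain for finite $n$
\[
e^{-ct}Q^m_t\sigma_x(n)\le\psi_t(n)\le Q_t^m\sigma_x(n).
\]
Let $m\to\infty$, and then $n\to\infty$, using (B2).
\end{proof}

\section{Proofs of Theorems \ref{mean} and \ref{as}}\label{pspeed}

\subsection{Occupation times}
We first estimate occupation times over a fixed time interval. The estimate has absolute constants, and it is also the main input for Theorem \ref{loc}.

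\begin{lemma}\label{occ}
Assume $\tau(1)<\infty$. Let $\sigma:\Nb\to[0,\infty)$ be nondecreasing and continuous. For every $n\ge1$,
\[
\tfrac14\,G\sigma(n)\le\int_0^{\tau(n)}Q_s\sigma(\infty)\,\dd s\le16\,G\sigma(n).
\]
Consequently, uniformly in $n\ge1$ and $x\in[0,1)$,
\begin{equation}\label{occN}
\E_\infty\int_0^{\tau(n)}\sigma_x(N_s)\,\dd s\asymp G\sigma_x(n).
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$, and write $A_s=\int_0^s\sigma(Z^m_r)\dd r$, $T=T_n$ and $a=\tau_m(n)$. Put $U(s)=\sup_k\E_k[A_s]$. By monotonicity this supremum is also the limit as $k\to\infty$. By the Markov property, $U$ is subadditive and $\E_k[A_s^2]\le2U(s)^2$. Lemma \ref{basic}(2) gives $\sup_k\E_k[T]=a$ and $\lim_k\E_k[A_T]=G_m\sigma(n)$.

From every state, $T>2a$ has probability at most $1/2$. Therefore
\[
\E_k[A_T]\le\sum_{i\ge0}\PP_k(T>2ia)\,U(2a)\le4U(a).
\]

Now put $p(s)=\inf_k\PP_k(T\le s)=\lim_k\PP_k(T\le s)$. The Markov property gives $a\le s/p(s)$, so $p(a/8)\le1/8$. By the Cauchy--Schwarz inequality,
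\[
\E_k[A_T]\ge\E_k[A_s]-\sqrt{2\,\PP_k(T\le s)}\;U(s).
\]
Take $s=a/8$ and let $k\to\infty$. This yields $G_m\sigma(n)\ge U(a/8)/2\ge U(a)/16$.

Letting $m\to\infty$ proves the first claim. Then \eqref{occN} follows from Theorem \ref{comp}, since $\tau(n)\le\tau(1)$.
\end{proof}

\begin{lemma}\label{finite}
If $\tau(1)=\infty$, then $N$ stays infinite. If $\tau(1)<\infty$, then $\PP_n(N_t=\infty)=Q_t(n,\{\infty\})=0$ for all $t>0$ and $n\in\Nb$.
\end{lemma}

\begin{proof}
Assume $\tau(1)<\infty$. By dominated convergence, $G\sigma_x(1)\to0$ as $x\uparrow1$. Lemma \ref{occ} then shows that $Q_t(\infty,\{\infty\})=0$ for almost every $t\le\tau(1)$. By \eqref{montime} and monotonicity in the initial state, this holds for all $t>0$ and all initial states. Letting $x\uparrow1$ in Theorem \ref{comp} transfers the property to $N$.

Assume $\tau(1)=\infty$, and suppose that $Q_t(\infty,\{1,\dots,n\})=p>0$ for some $t$ and $n$. Then $\PP_k(Z^m_t\le n)\ge p$ for all $k$ and $m$. From any state in $\{1,\dots,n\}$, the chain $Z^m$ reaches $1$ in unit time with probability at least some $p'>0$ that does not depend on $m$. So $\tau_m(1)\le(t+1)/(pp')$ for every $m$, which is a contradiction. Hence $Q_t(\infty,\{\infty\})=1$, and Theorem \ref{comp} gives $\PP_\infty(N_t=\infty)\ge e^{-ct}$.

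By the Markov property, $N$ is then infinite at all dyadic times of $[0,1]$ with probability at least $e^{-c}$. On this event it is infinite on $[0,1)$, by right-continuity. We conclude with (B1).
\end{proof}

\subsection{Mean passage times}
We prove Theorem \ref{mean} by using $\tau$ as a test function for $N$. By Lemma \ref{finite}, $\tau(1)<\infty$.

\emph{Lower bound.} By Lemma \ref{basic}(4), the first statement of Lemma \ref{second} applies to $\tau_m$, for $j\le k-1$. Let $k\ge4$ and $J=\lfloor k/2\rfloor$. Since $D_k\tau_m(j)\le\tau(k-j)$, we have
\[
D_k\tau_m(j)\le\begin{cases}(j/J)^2\,\tau(k-J)&\text{if }j\le J,\\ 4(j/k)^2\,\tau(k-j)&\text{if }j>J.\end{cases}
\]
By \eqref{diff}, \eqref{binom} and Lemma \ref{basic}(1), it follows that
\[
\cL^m\tau_m(k)\le1+\varepsilon(k),\qquad\varepsilon(k)=9\int\big(\tau(k-J)+\E[\tau(1+B_{k,x})]\big)\Lambda(\dd x).
\]
As $\Lambda$ is carried by $[0,1)$, dominated convergence shows that $\varepsilon(k)\to0$. Apply Dynkin's formula to $N^m$ started from $k>n$, and use (B2). We get
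\[
\tau_m(n)-\tau_m(k)\le\Big(1+\sup_{j>n}\varepsilon(j)\Big)\E_\infty[T_n].
\]
Letting $k\to\infty$ and then $m\to\infty$ gives $\liminf_n\E_\infty[T_n]/\tau(n)\ge1$.

\emph{Upper bound.} Here the overshoot below $n$ has to be controlled, and we do so by truncating $\tau$. Put $g(k)=\tau(k-1)-\tau(k)$. By Lemma \ref{basic}(4) and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
k^2g(k)^2\le\tau(k)\int k^2x^{k-3}(1-x)^2\rho(\dd x)=o(\tau(k)),
\end{equation}
because the integrand is bounded and tends to $0$.

Fix $\eta>0$. Let $\chi$ be the function with $\chi(0)=0$ whose derivative equals $1$ on $[0,\tau(n)]$, decreases linearly to $0$ on $[\tau(n),(1+2\eta)\tau(n)]$, and vanishes afterwards. Put $u=\chi\circ\tau$, so that $0\le u\le(1+\eta)\tau(n)$. For $k>n$ and $j<k$, the convexity of $\tau$ gives
\[
u(k-j)\ge\chi\big(\tau(k)+jg(k)\big)\ge u(k)+jg(k)-\frac{j^2g(k)^2}{4\eta\,\tau(n)} .
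\]
Also $u=\tau$ on $\{k,k+1,\dots,\infty\}$. By \eqref{var} and \eqref{cs},
\[
\cL u(k)\ge\cA\tau(k)-\frac{|\Lambda|k^2g(k)^2}{4\eta\,\tau(n)}\ge1-o(1),
\]
uniformly in $k>n$ as $n\to\infty$.

The function $w=\min(\cL u,1)$ is bounded on $\N$. Since $u$ is nonincreasing, $\cL^mu\ge w$, and so
\[
\E_k[u(N^m_t)]-u(k)\ge\E_k\int_0^tw(N^m_s)\,\dd s .
\]
For each $s>0$, the integers $N^m_s$ increase to $N_s$, which is finite by Lemma \ref{finite}. The inequality therefore passes to $N$, for every initial state in $\Nb$. Thus $u(N_t)-\int_0^tw(N_s)\dd s$ is a right-continuous submartingale under $\PP_\infty$. Optional stopping gives $(1-o(1))\E_\infty[T_n]\le(1+\eta)\tau(n)$, and $\eta$ is arbitrary.

\emph{Tightness.} As in Lemma \ref{occ}, monotonicity and the Markov property give $\PP_\infty(T_n\le s)\le s/\E_\infty[T_n]$. Markov's inequality bounds the upper tail. \qed

\subsection{Almost sure speed}
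We prove Theorem \ref{as}. As in \cite{BBL}, the key to sufficiency is that the monotonicity of $\varphi$ pulls $N$ back towards the deterministic curve.

\emph{Sufficiency.} Assume \eqref{series}, that is, $\sum_n\mb(n)/\varphi(n)<\infty$. Then $\mu(\infty)=0$ by \eqref{var}. Since $\ell(n)=\sum_{k\le n}\mb(k)$ and $\varphi\uparrow\infty$, Kronecker's lemma gives $\ell/\varphi\to0$. So \eqref{vdef} defines $v$ near $0$, with $v(0+)=\infty$ and $v'=-v(\varphi(v)-\ell(v))$. Put
\[
\Omega(u)=u\sum_k\mu(k)\min(1,k/u)^2 .
\]
For $k\ge2$ we have $\int_2^\infty\min(1,k/u)^2\,\dd u/\varphi(u)\le\int_2^k\dd u/\varphi(u)+k/\varphi(k)$. This is at most a constant times $\sum_{j=2}^k1/\varphi(j)$. Hence $\int_2^\infty\Omega(u)\,\dd u/(u\varphi(u))<\infty$ by \eqref{series}. By a change of variables, $\Omega(v(s))$ is integrable near $s=0$.

Start $N$ from a large integer $n$, and let $s_n$ solve $v(s_n)=n$. Put
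\[
w_s=v(s_n+s),\qquad R_s=N_s/w_s,\qquad V(r)=\min\big((r-1)^2,1/4\big).
\]
Suppose that $|R-1|<1/2$. Then $V(R+y)-V(R)\le2(R-1)y+y^2$ for every $y$. Moreover, an upward jump of $N$ of size $k$ has the same effect on $V(R)$ as one of size $k\wedge w$. The drift of $V(R_s)$ is therefore at most the sum of three terms:
\begin{align*}
&2R(R-1)\big(\varphi(w)-\ell(w)\big)&&\text{from the motion of }w,\\
-\,&2R(R-1)\varphi(N)+|\Lambda|R^2&&\text{from coalescence, by \eqref{var}},\\
&2R(R-1)\ell(w)+R\,\Omega(w)&&\text{from fragmentation}.
\end{align*}
Since $(R-1)(\varphi(N)-\varphi(w))\ge0$, the sum is at most $3(|\Lambda|+\Omega(w))$. Fix $\varepsilon<1/2$ and a small $\delta>0$. Stopping when $|R-1|$ first reaches $\varepsilon$, we find
\[
\PP_n\Big(\sup_{s\le\delta}|R_s-1|>\varepsilon\Big)\le\frac3{\varepsilon^2}\int_{s_n}^{s_n+\delta}\big(|\Lambda|+\Omega(v(s))\big)\dd s .
\]
Apply this to the processes $N^{(n)}$ of (B2). For all $s\in(0,\delta]$ we have $N^{(n)}_s/v(s_n+s)\to N_s/v(s)$. By Fatou's lemma,
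\[
\PP_\infty\Big(\sup_{0<s\le\delta}\Big|\frac{N_s}{v(s)}-1\Big|>\varepsilon\Big)\le\frac3{\varepsilon^2}\int_0^\delta\big(|\Lambda|+\Omega(v(s))\big)\dd s .
\]
The right-hand side tends to $0$ with $\delta$, which proves the almost sure convergence.

\emph{Necessity.} Suppose that $N_t/v(t)\to1$ almost surely, and let $N'$ be an independent copy of $N$. Then $N_t/N'_t\to1$. The two processes have no common jump, since a Feller process has no fixed time of discontinuity. So there is $\delta>0$ for which the following event $E$ has positive probability: on $(0,\delta]$, the process $N$ and its left limits are finite, and $1/2<N_s/N_{s-}<2$.

From a finite state $n\ge2$, jumps which at least double $N$ occur at rate $n\mb(n)$. Consider the sum
\[
J(a,b]=\sum_{a<s\le b}(N_{s-}-N_s)_+\,\frac{\mb(N_{s-})}{\varphi(N_{s-})}\,\one_{\{2\le N_{s-}<\infty\}} .
\]
Its compensator grows at rate $\Phi(n)\mb(n)/\varphi(n)=n\mb(n)$ when $N=n$. This is the same rate as for the doubling jumps. So, if $\xi$ is the first doubling jump after a time $a>0$, then $\E_\infty[J(a,\xi\wedge\delta]]\le1$. On $E$ we have $\xi>\delta$. Letting $a\to0$, we obtain $\E_\infty[J(0,\delta];E]\le1$.

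On $E$, for every $k>N_\delta$ there is a jump with $N_s<k\le N_{s-}<2k$. Since $\mb/\varphi$ is nonincreasing,
\[
J(0,\delta]\ge\sum_{k>N_\delta}\frac{\mb(2k)}{\varphi(2k)}\qquad\text{on }E .
\]
This series must therefore converge, and \eqref{series} follows by monotonicity of its terms. \qed

\section{Proof of Theorem \ref{loc}}\label{ploc}

Throughout this section $N$ comes down from infinity, so that $\tau(1)<\infty$. The plan is to let $x\uparrow1$ in \eqref{occN}. After normalization, the right-hand side converges to $S(n)$ and the left-hand side to a mean local time.

\begin{lemma}\label{limS}
For all $k,n\in\N$, as $x\uparrow1$,
\[
\frac{\sigma_x(k)}{G\sigma_x(1)}\to0\qquad\text{and}\qquad\frac{G\sigma_x(n)}{G\sigma_x(1)}\to S(n).
\]
\end{lemma}

\begin{proof}
We have $\sigma_x(k)\le k(1-x)$ and $G\sigma_x(1)\ge\sum_{j\ge2}\sigma_x(j)/\Phi(j)$. The first limit follows from \eqref{var} and Fatou's lemma.

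Run $Z$ until $T=T_1\wedge\zeta$. For bounded $\sigma\ge0$, put $I(n)=\E_n\int_0^T\sigma(Z_s)\dd s$. Apply Dynkin's formula to $G\sigma$ at time $T_1\wedge\zeta_k$, and let $k\to\infty$. By Lemma \ref{basic}(1) and (3),
\begin{equation}\label{GS}
G\sigma(n)+I(n)=S(n)\,G\sigma(1).
\end{equation}
For $\sigma=1$ this gives $\E_n[T]\le\tau(1)$. In general it gives $I(j)\le S(j)G\sigma(1)$ for every $j$. Take $\sigma=\sigma_x$, and split the integral defining $I(n)$ at $\zeta_k$. By the strong Markov property,
\[
I(n)\le\sigma_x(k)\,\tau(1)+G\sigma_x(1)\,\PP_n(\zeta_k<T_1<\zeta).
\]
Divide by $G\sigma_x(1)$, let $x\uparrow1$, and then let $k\to\infty$. This shows that $I(n)/G\sigma_x(1)\to0$, and \eqref{GS} gives the second limit.
\end{proof}

We return to $N$. Put $h(n)=\E_n[e^{-\zeta}]$ and $h(\infty)=1$. The function $h$ is nondecreasing by (B2). Define
\[
V(t)=1-e^{-t}\,\E_\infty[h(N_t)].
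\]

\begin{lemma}\label{VS}
We have $V(\tau(n))\asymp S(n)$ for $n\ge1$.
\end{lemma}

\begin{proof}
Let $R_x(n)=\E_n\int_0^\infty e^{-s}\sigma_x(N_s)\dd s$, which is nondecreasing in $n\in\Nb$. Cut the time axis into intervals of length $\tau(1)$. By the Markov property, monotonicity and \eqref{occN},
\begin{equation}\label{RG}
R_x(\infty)\asymp G\sigma_x(1).
\end{equation}

Put $I_x(n)=\E_n\int_0^\zeta e^{-s}\sigma_x(N_s)\dd s$. The strong Markov property at $\zeta$ gives
\[
R_x(n)=I_x(n)+h(n)R_x(\infty).
\]
In particular, $I_x(j)\le(1-h(j))R_x(\infty)$ for all $j\in\Nb$. Splitting the integral at $\zeta_k$, we deduce that
\[
I_x(n)\le\sigma_x(k)+R_x(\infty)\,\E_n\big[e^{-\zeta_k}(1-h(N_{\zeta_k}))\big]=\sigma_x(k)+R_x(\infty)\,\E_n\big[e^{-\zeta_k}-e^{-\zeta}\big].
\]
Divide by $R_x(\infty)$, let $x\uparrow1$ using \eqref{RG} and Lemma \ref{limS}, and then let $k\to\infty$. We obtain $R_x(n)/R_x(\infty)\to h(n)$ for every $n\in\Nb$. These ratios are at most $1$, so
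\[
\frac1{R_x(\infty)}\,\E_\infty\int_0^te^{-s}\sigma_x(N_s)\,\dd s=1-e^{-t}\,\E_\infty\Big[\frac{R_x(N_t)}{R_x(\infty)}\Big]\ \underset{x\uparrow1}\longrightarrow\ V(t).
\]
For $t=\tau(n)\le\tau(1)$, the left-hand side is comparable to $G\sigma_x(n)/G\sigma_x(1)$, by \eqref{occN} and \eqref{RG}. Lemma \ref{limS} completes the proof.
\end{proof}

\begin{lemma}\label{regular}
The following are equivalent: {\rm(a)} $N$ explodes; {\rm(b)} $h(n)\to1$ as $n\to\infty$; {\rm(c)} $S(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $h_*=\lim_{n\to\infty}h(n)$. Under $\PP_\infty$, $N_t$ is almost surely finite for each $t>0$, and $N_t\to\infty$ as $t\to0$. Hence $V(0+)=1-h_*$, and (b) is equivalent to (c) by Lemma \ref{VS}. Clearly (b) implies (a).

Assume (a). If $\mu(\infty)=0$, then $N_{\zeta_k}$ is finite, and
\[
h(n)=\E_n\big[e^{-\zeta_k}h(N_{\zeta_k})\big]\le h_*\,\E_n[e^{-\zeta_k}]\ \underset{k\to\infty}\longrightarrow\ h_*h(n).
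\]
Since $h(n)>0$ for some $n$, this forces $h_*=1$. If $\mu(\infty)>0$, note that $Z$ can reach $1$ from $n$ only by stepping down from each $j\le n$ before it jumps from $j$ to $\infty$. Therefore
\[
S(n)\le\prod_{j=2}^n\frac{\Phi(j)}{\Phi(j)+j\mu(\infty)},
\]
which tends to $0$ by \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
The set $\cZ$ has Lebesgue measure zero by Lemma \ref{finite} and Fubini's theorem. Let $H=\inf\{t>0:N_t=\infty\}$. By Lemma \ref{regular},
\[
\E_\infty[e^{-H}]\ge e^{-s}\,\E_\infty[h(N_s)]\ \underset{s\to0}\longrightarrow\ 1 .
\]
So $\infty$ is regular for itself. It is instantaneous by (B1).

We now use standard facts on local times and subordinators; see \cite[Theorem V.3.13]{BG} and \cite[Proposition 1.4, Section 5.1 and Chapter 8]{Bsub}. There is a continuous local time $L$ at $\infty$ such that $\E_n\int_0^\infty e^{-s}\dd L_s=h(n)$ for all $n\in\Nb$. Its inverse is a subordinator, whose closed range differs from $\cZ$ by a countable set. The Laplace exponent $\kappa$ of this subordinator satisfies $\E_\infty[L_t]\asymp1/\kappa(1/t)$. Almost surely, the Hausdorff and packing dimensions of the part of the range in $[0,t]$ are the lower and upper limits of $\log\kappa(q)/\log q$ as $q\to\infty$.

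By the Markov property, $V(t)=\E_\infty\int_0^te^{-s}\dd L_s$. This is comparable to $\E_\infty[L_t]$ for $t\le\tau(1)$. Lemma \ref{VS} thus gives $\kappa(1/\tau(n))\asymp1/S(n)$.

Finally, $\tau$ is log-convex by Lemma \ref{basic}(4), so $\tau(n)/\tau(n+1)$ is bounded. As $\kappa$ is monotone, the lower and upper limits of $\log\kappa(q)/\log q$ can be computed along $q=1/\tau(n)$.
\end{proof}

\section{Examples}\label{ex}

\subsection{Analysis of the two sequences}
The sequences $\tau$ and $S$ can be estimated from approximate solutions of $\cA F=1$ and $\cA F=0$.

\begin{lemma}\label{lyap}
Let $F$ be positive and nonincreasing for large $n$, with $F(n)\to F(\infty)=0$.
\begin{enumerate}
\item If $\cA F(n)\le0$ for large $n$, then $S=O(F)$. If $\cA F(n)\ge0$ for large $n$, then $F=O(S)$.
\item If $\cA F(n)\to a\in(0,\infty)$, then $\tau(1)<\infty$. If in addition $F=o(S)$, then $\tau\sim F/a$.
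\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $n_0$. Since $Z$ is skip-free downwards, $S(n)=S(n_0)\PP_n(T_{n_0}<\zeta)$ for $n\ge n_0$, and $S(n_0)>0$. If $Z$ does not reach $n_0$ before $\zeta$, then it jumps to $\infty$ or tends to $\infty$. Part (1) follows by optional stopping.

For (2), put $\sigma=\cA F$ on $\{n>n_0\}$, where it is bounded away from $0$ and $\infty$. The increments of $F$ form a nonnegative solution of \eqref{volt} there. Iterating that equation gives $G\sigma(n)\le F(n)$ for $n\ge n_0$. So $\tau(n_0)<\infty$, and \eqref{volt} gives $\tau(1)<\infty$ by backward induction.

The function $F-G\sigma$ lies between $0$ and $F$, and it is harmonic on $\{n>n_0\}$. By optional stopping it is a multiple of $S$ on $\{n\ge n_0\}$. If $F=o(S)$, it must vanish. As $G\sigma(n)$ only involves the values $\sigma(j)$ with $j>n$, we then get $F(n)=G\sigma(n)\sim a\tau(n)$.
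\end{proof}

\subsection{Proof of Corollary \ref{slowdown}}
The kernel $K$ only moves upwards. For small $\varepsilon>0$, its row sums eventually lie between $(\theta_\star-\varepsilon)_+$ and $\theta^\star+\varepsilon<1$. Hence the limit points of $\sum_iK^i1(j)$, and so those of $\tau(n)/f(n)$, lie in the stated interval. The corollary follows from Theorem \ref{mean}. \qed

\subsection{Proof of Proposition \ref{rv}}
The functions $f$ and $\mb$ are regularly varying with indices $-\beta$ and $\beta-1>-1$. By Potter's bounds and Karamata's theorem \cite{BGT}, for every $p>0$,
\[
\sum_{k\ge1}\frac{n\mb(k)}{\Phi(n+k)}\Big(\frac{f(n+k)}{f(n)}\Big)^{p-1}\ \longrightarrow\ \beta\theta\int_0^\infty\frac{u^{\beta-1}\,\dd u}{(1+u)^{1+\beta p}}=\theta_p .
\]
The case $p=1$ shows that $\theta_\star=\theta^\star=\theta$. Thus $N$ comes down from infinity, and $\tau\sim f/(1-\theta)$. Since $f(j-1)^p-f(j)^p\sim pf(j)^{p-1}/\Phi(j)$, formula \eqref{genA} gives
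\begin{equation}\label{Afp}
\cA f^p(n)=p\,f(n)^{p-1}\big(1-\theta_p+o(1)\big).
\end{equation}
The map $p\mapsto\theta_p$ is continuous and strictly decreasing.

(1) For $k\in\N$, put $M_k(t)=Q_tf^k(\infty)$ and $M_0=1$. The functions $\cA^mf^k$ converge pointwise to $\cA f^k$, and they are bounded by $C_kf^{k-1}$ uniformly in $m$. For $s>0$, the laws $Q^m_s(m,\cdot)$ converge to $Q_s(\infty,\cdot)$, which is carried by $\N$ by Lemma \ref{finite}. We may therefore pass to the limit in Dynkin's formula for $Z^m$:
\[
M_k(t)=\int_0^tQ_s(\cA f^k)(\infty)\,\dd s .
\]
By induction, $M_k(t)=O(t^k)$. By \eqref{Afp}, for every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\big|\cA f^k-k(1-\theta_k)f^{k-1}\big|\le\varepsilon f^{k-1}+C_\varepsilon f^k .
\]
A second induction gives $M_k(t)\sim t^k\prod_{i\le k}(1-\theta_i)$. The limiting moments are at most $1$. So $f/t$, under $Q_t(\infty,\cdot)$, converges in law to a variable $W\in[0,1]$ with these moments. Its variance is $(1-\theta_1)(\theta_1-\theta_2)>0$.

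To see that $W>0$, choose $p<1$ with $\theta_p<1$. By \eqref{Afp}, $\cA^mf^p\ge\cA f^p\ge c_1f^{p-1}-c_2$ for some constants $c_1,c_2>0$. Dynkin's formula, monotone convergence and \eqref{montime} give
\[
c_1t\,Q_tf^{p-1}(\infty)\le Q_tf^p(\infty)+c_2t\le M_1(t)^p+c_2t=O(t^p).
\]
Hence $\E[W^{p-1}]<\infty$.

By regular variation, the image of $Q_t(\infty,\cdot)$ under $n\mapsto n/v_0(t)$ converges to the law of $W^{-1/\beta}$. Theorem \ref{comp} with $x=e^{-y/v_0(t)}$ shows that the Laplace transform of $N_t/v_0(t)$ has the same limit. This proves (1).

(2) As $p\downarrow0$, $\theta_p$ increases to $\theta\pi\beta/\sin(\pi\beta)>1$, where this value is infinite if $\beta=1$. Since $\theta_1<1$, there is a unique $p_*\in(0,1)$ with $\theta_{p_*}=1$. By \eqref{Afp} and Lemma \ref{lyap}(1), $S=O(f^p)$ for $0<p<p_*$, and $f^p=O(S)$ for $p>p_*$. So $S\to0$, and $N$ explodes by Lemma \ref{regular}. Moreover, $\log S(n)/\log\tau(n)\to p_*$, and Theorem \ref{loc} applies. \qed

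\subsection{Proof of Proposition \ref{slow}}
Write $y=\log n$. Summation by parts and regular variation give $m_1(n)\sim\lambda y^r/r$, $m_3(n)=O(y^{r-1})$ and
\[
m_2(n)\sim\lambda y^{r-1}\int_0^\infty\frac{2\log(1+u)}{u(1+u)}\,\dd u=\frac{\lambda\pi^2}3\,y^{r-1}.
\]
For $p>0$ let $F_p(n)=(\log n)^{-p}$. The third derivative of $z\mapsto z^{-p}$ is $O(y^{-p-3})$ on $[y,\infty)$. Taylor's formula therefore gives
\begin{align*}
\cA F_p(n)&=p\,y^{-p-1}\big(\varphi(n)-m_1(n)\big)+\frac{p(p+1)}2\,y^{-p-2}m_2(n)+O\Big(y^{-p-3}m_3(n)+\frac{\varphi(n)}n\Big)\\
&=\frac{\lambda\pi^2}6\,p\,\big(p+1-\delta+o(1)\big)\,y^{r-3-p}.
\end{align*}
By Lemma \ref{lyap}(1), $S(n)=y^{1-\delta+o(1)}$. Since $r-3>\delta-1$, we have $F_{r-3}=o(S)$. Lemma \ref{lyap}(2) then yields $\tau(1)<\infty$ and
\[
\tau(n)\sim\frac{6\,y^{3-r}}{\lambda\pi^2(r-3)(r-2-\delta)} .
\]
So $N$ comes down from infinity by Lemma \ref{finite}, and explodes by Lemma \ref{regular}. Theorems \ref{mean} and \ref{loc} give the remaining claims. \qed

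\begin{remark}
Every $\delta\in(1,r-2)$ occurs. Take $\mb(k)=\lambda(\log k)^{r-1}/k$ for large $k$, and $\bar\nu(u)=u^{-1}\sum_{i=0}^2a_i(\log(1/u))^{r-1-i}$ near $0$. Up to $O(y^{r-3})$, both $m_1(n)$ and $\varphi(n)$ are linear combinations of $y^r$, $y^{r-1}$ and $y^{r-2}$. The coefficient of $y^{r-i}$ in $\varphi(n)$ is $a_i/(r-i)$ plus a linear function of the $a_j$ with $j<i$. So the three coefficients can be matched in turn.
\end{remark}

We close with the limits of these results. Theorem \ref{loc} determines $\kappa$ only up to constants. This is enough for the dimensions, but it does not give a limit theorem for the local time. Proposition \ref{rv} concerns a single time, and we have not proved convergence of the rescaled paths. Finally, the proof of Theorem \ref{comp} rests on the second-moment identity \eqref{binom}, and we have not treated coalescents with simultaneous mergers, for which the bound \eqref{var} can fail.

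\end{document}
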